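\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\G}{{\cal G}}

\begin{document}

\title{Exact boundary couplings and flows in the supersymmetric Yang-Lee series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact relation between the boundary coupling in the action and the parameter of the boundary $S$ matrix for the scaling supersymmetric Yang-Lee model, and for the whole series of perturbed superconformal minimal models ${\cal SM}(2/4n+4)$ which it begins. The relation includes its normalization and holds for any bulk mass. It covers every Neveu-Schwarz boundary condition that admits the perturbation, as well as the basic Ramond one. For $n=1$ it yields a formula conjectured by Kormos and supplies its unknown constant. We also resolve the conflict between the two boundary $S$ matrices proposed for $n=1$: the nondiagonal matrix of Ahn and Nepomechie is consistent, but it describes the Ramond boundary condition rather than the one for which it was proposed. The main tool is an exact solution of the massless TBA equations, which also gives the boundary flows for both signs of the coupling.
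\end{abstract}

\section{Introduction}

An integrable field theory on a half-line has two descriptions \cite{GZ}. At short distances it is a conformal field theory (CFT) with a conformal boundary condition, perturbed by bulk and boundary fields with couplings $\lambda$ and $\lambda_B$. At long distances it is a theory of particles with bulk and boundary $S$ matrices. The bootstrap produces boundary $S$ matrices with free parameters, but it says neither which boundary condition they describe nor how the parameters depend on $\lambda_B$. For the Yang-Lee model both questions were answered in \cite{DPTW,DRTW} by means of the thermodynamic Bethe Ansatz (TBA). Other theories with diagonal scattering were treated in \cite{DLRT}.

The scaling supersymmetric Yang-Lee (SYL) model is the first member of the series of $(1,3)$ perturbations of the superconformal minimal models ${\cal SM}(2/4n+4)$ \cite{Sc}. Ahn and Nepomechie \cite{AN} proposed a nondiagonal boundary $S$ matrix, depending on a parameter $b$, for its $(1,3)$ boundary condition. They left open the relation of $b$ to $\lambda_B$, the other boundary conditions, and the extension to $n>1$. Kormos \cite{Ko} later argued that their matrix and their formula for the boundary entropy are mistaken. He proposed a diagonal matrix, tested it numerically for a massless bulk, and explored flows in the higher models. From the expected symmetries of the spectrum he also conjectured
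\begin{equation}
\lambda_B=h_c\sin\frac{\pi(b-1)}{8}\,,\qquad h_c\propto m^{3/4}\,,
\label{conj}
\end{equation}
with an undetermined constant, where $m$ is the particle mass.

Here we treat all $n$, and the boundary conditions $(1,s)$ with $s=2$ (Ramond) or $s=3,5,\ldots,2n+1$ (Neveu-Schwarz). Throughout, we write
\begin{equation}
N=2n+1\,,\quad \kappa=\frac1{N+1}\,,\quad u=\frac{1-\kappa}{2}\,,\quad
\chi=\frac{\pi\kappa}{2}\,,\quad \alpha_a=\frac{\pi a}{N}\,,
\end{equation}
and the particle masses are $m_a=2M\sin\alpha_a$. For each of these boundary conditions we give an $S$ matrix with one parameter $\theta_B$. Our main result is
\begin{equation}
\lambda_B=h_s\,M^{2u}\cosh 2u\theta_B\,,
\label{main}
\end{equation}
where, with the boundary field normalized as in (\ref{norm}) below,
\begin{equation}
\begin{split}
h_2&=\Big(\frac{\pi}{4N}\Big)^{2u}\sqrt{\frac{8n}{\sin\chi\;\Gamma(u)\,\Gamma(3u)}}\,,\\
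h_s&=h_2\sqrt{\frac{\sin(s-1)\chi\,\sin(s+1)\chi}{\cos\chi\,\cos3\chi}}\qquad (s\mbox{ odd})\,.
\end{split}
\label{hs}
\end{equation}
The case $n=1$, $s=3$ is (\ref{conj}), now with its constant. For $n=1$, $s=2$ our $S$ matrix is exactly that of \cite{AN}. Both published matrices are therefore realized, on different boundaries.

Our physical input is the customary one. We accept the bulk $S$ matrix, the TBA, the Coulomb gas description of the CFT, and the known parameter-free $S$ matrix of the $(1,1)$ boundary. As in any bootstrap treatment, it is a hypothesis that the boundary $S$ matrices describe the perturbed CFT for \emph{some} boundary condition and coupling. We derive which boundary condition and which coupling. The required properties of the TBA solution (uniqueness, analyticity, periodicity and the ultraviolet expansion) are proved. The strategy of comparing first-order terms is taken from the Yang-Lee analysis of \cite{DRTW}.

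Sec.~\ref{sec:bulk} collects the bulk data. In Sec.~\ref{sec:bound} we define the boundary models, construct their $S$ matrices, and express their $g$ functions through the TBA. In Sec.~\ref{sec:TBA} we solve the massless TBA equations and expand the massive ones. Sec.~\ref{sec:results} contains the derivation of (\ref{main}) and the massless flows, and Sec.~\ref{sec:disc} a short discussion. Three computations are placed in appendices.

\section{The bulk models}\label{sec:bulk}

The superprimary field $\Phi_{(1,3)}$ of ${\cal SM}(2/4n+4)$ has dimension $\kappa-\frac12$, so that its descendant under $G_{-1/2}$ has dimension $\kappa$. The perturbed model contains $n$ Boson-Fermion doublets of masses $m_a$. Its $S$ matrix is a scalar factor times a supersymmetric factor \cite{Sc}.

The supersymmetric factor can be obtained by fusion from the kink $S$ matrix of the tricritical Ising model \cite{Ah2,HM}. Those kinks join a vacuum $\frac12$ to either of two vacua $0$, $1$. The doublet $a$ with rapidity $\theta$ is a pair of kinks of mass $M$ with rapidities $\theta\pm i\beta_a$, where $\beta_a=\frac\pi2-\alpha_a$. A single kink is not in the spectrum of our models, but it has a consistent scattering amplitude with each doublet. Up to the normalization of states, this amplitude is $S_{aK}=Z_a\tau_a$, with
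\begin{align}
\tau_a(\theta)&=\frac1{\sqrt2}\Big(\sinh\frac\theta2+i\cosh\frac\theta2\,\sigma_3-i\sqrt{\sin\alpha_a}\,\sigma_1\Big)\,,\\
Z_a(\theta)&=-i\sqrt{\frac{2}{\cosh\theta+\sin\alpha_a}}\,
\exp\Big(\frac i2\int_0^\infty\frac{dk}{k}\,\frac{\sin k\theta\,\cosh k\beta_a}{\cosh^2(\pi k/2)}\Big)\,.
\label{Za}
\end{align}
Here $\sigma_i$ are Pauli matrices, and $iZ_a$ is the product of the two kink scalar factors at $\theta\pm i\beta_a$. The matrix part is fixed by supersymmetry. On a doublet at $\theta$ together with a kink at $\theta_B$, the two supercharges are
\begin{equation}
q_\pm=\sqrt M\Big(\sqrt{\sin\alpha_a}\,e^{\pm\theta/2}(\sigma_1\mp\sigma_2)-e^{\pm\theta_B/2}\sigma_3\Big)\,,
\label{charges}
\end{equation}
and $q_\pm\,\tau_a(\theta-\theta_B)=\tau_a(\theta-\theta_B)\,q_\pm^{\,t}$, where the transposes act after the collision. We have $S_{aK}(\theta)S_{aK}(-\theta)=1$. Also $S_{N-a,K}=S_{aK}$, so the amplitude respects the identification of $a$ with $N-a$ which closes the bootstrap.

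To write the TBA equations, define
\begin{equation}
f_c(\theta)=\frac{\sinh\theta-i\sin\alpha_c}{\sinh\theta+i\sin\alpha_c}\,,\qquad
F_{ab}=f_{|a-b|+1}\,f_{|a-b|+3}\cdots f_{a+b-1}\,,
\end{equation}
and the kernels
\begin{equation}
H_{ab}=\frac1{2\pi i}\frac{\partial}{\partial\theta}\ln F_{ab}\,,\qquad
\Psi=\frac1{2\pi\cosh\theta}\,,
\end{equation}
with $H_{0b}=0$ and $H_{n+1,b}=H_{nb}$. Note that $H_{1a}(\theta)=\Psi(\theta+i\beta_a)+\Psi(\theta-i\beta_a)$. At wave number $k=Nx/\pi$ the Fourier transforms are, for $a\le b$,
\begin{equation}
\hat H_{ab}=\hat H_{ba}=\frac{\sinh ax\,\cosh(\frac N2-b)x}{\sinh x\,\cosh\frac N2x}\,,\qquad
\hat\Psi=\frac1{2\cosh\frac N2x}\,,
\end{equation}
and therefore
\begin{equation}
2\cosh x\,\hat H_{ab}-\hat H_{a-1,b}-\hat H_{a+1,b}=\delta_{ab}\,.
\label{inverse}
\end{equation}
At inverse temperature $R$ the TBA equations are \cite{Ah1,Me,MS1}
\begin{equation}
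\begin{split}
\epsilon_a&=m_aR\cosh\theta+\sum_{b=1}^n(H_{a-1,b}+H_{a+1,b})*L_b-H_{1a}*L_0\,,\\
\epsilon_0&=-\sum_{b=1}^nH_{1b}*L_b\,,\qquad L_i=\ln(1+e^{-\epsilon_i})\,.
\end{split}
\label{TBA}
\end{equation}
The index $0$ refers to the magnon, and $*$ is convolution. The \emph{massless} equations are obtained by replacing $MR\cosh\theta$ with $\xi=\frac12MRe^\theta$. In Appendix~\ref{app:unique} we show that either system has at most one real solution with bounded $L_i$. We also show there that the massive solution exists, and that it tends to the massless one as $R\to0$ at fixed $\xi$.

\section{The boundary models}\label{sec:bound}

\subsection{Definition as perturbed CFTs}

The superconformal boundary conditions are labeled by the cells $(1,s)$, $1\le s\le N+1$ \cite{Ne,Ko}. For odd $s$ they are of Neveu-Schwarz (NS) type, and each has a spin-reversed partner $\widetilde{(1,s)}$. For even $s$ they are of Ramond (R) type, and the last of these splits in two. The $g$ factors satisfy
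\begin{equation}
\frac{g_{(1,s)}}{g_{(1,1)}}=\nu_s\frac{\sin s\chi}{\sin\chi}\,,
\label{gfactors}
\end{equation}
where $\nu_s=1$ for odd $s$, $\nu_s=\sqrt2$ for even $s<N+1$, and $\nu_{N+1}=1/\sqrt2$. For $n=1$ the CFT is also the minimal model ${\cal M}(3/8)$, whose cells we mark with a subscript. In that language $(1,1)$, $\widetilde{(1,1)}$, $(1,2)$ and $(1,3)$ are $(1,1)_{\cal M}$, $(1,7)_{\cal M}$, $(1,4)_{\cal M}$ and $(1,3)_{\cal M}$, respectively.

For $2\le s\le N$ the boundary carries the field $\psi\propto G_{-1/2}\Phi_{(1,3)}$, and we consider the action
\begin{equation}
A=A_{{\cal SM}+(1,s)}+\lambda\int dy\int_{-\infty}^0dx\;G_{-\frac12}\bar G_{-\frac12}\Phi_{(1,3)}+\lambda_B\int dy\;\psi(y)\,.
\label{action}
\end{equation}
We normalize $\psi$ by the identity term of its operator product,
\begin{equation}
\psi(y)\,\psi(0)=-|y|^{-2\kappa}+\ldots\,.
\label{norm}
\end{equation}
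Its expectation value on a semi-infinite cylinder is then real, and we choose the sign of $\psi$ to make it positive.

Let $\Omega$ be the bulk ground state on a circle of circumference $R$, and let $B_s$ be the boundary state. We shall compute
\begin{equation}
\G_s=\frac{\langle\Omega|B_s\rangle}{\langle\Omega|B_1\rangle}
\end{equation}
in two ways. This quantity is the ratio of $g$ functions multiplied by $e^{-Re_B}$, where $e_B$ is the difference of the boundary energies. Conformal perturbation theory expands it in $\lambda_BR^{2u}$ and $\lambda R^{4u}$. In Appendix~\ref{app:CPT} we find
\begin{equation}
\frac{\G_s}{\nu_s}=\frac{\sin s\chi}{\sin\chi}
+\lambda_B\,\frac{|\Sigma_s(\chi,\pi u)|\,{\cal J}}{\sqrt{-I_s}}\Big(\frac R{2\pi}\Big)^{2u}+O(R^{4u})\,,
\label{CPT}
\end{equation}
where
\begin{gather}
\Sigma_s(x,z)=\sum_{k=1}^{s-1}e^{i(2k-s)z}\,\frac{\sin kx\,\sin(s-k)x}{\sin^2x}\,,\qquad
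{\cal J}=\frac{4\pi^{3/2}\,\Gamma(-\kappa)}{\Gamma(\frac12-\kappa)}<0\,,
\label{Sigma}\\
I_2=-\frac{n\,\Gamma(u)^3}{2\sin\chi\;\Gamma(3u)}\,,\qquad
I_s=I_2\,\frac{\sin(s-1)\chi\,\sin(s+1)\chi}{\cos\chi\,\cos3\chi}\quad(s\mbox{ odd})\,.
\label{Is}
\end{gather}
The generating function of $\Sigma_s$ is $\sum_s\Sigma_st^{s-2}=\prod_{\pm,\pm}(1-te^{\pm ix\pm iz})^{-1}$. It shows that $\Sigma_s(x,z)=\Sigma_s(z,x)$. Since $\chi+\pi u=\frac\pi2$, it also gives $\Sigma_2=1$ and
\begin{equation}
(-1)^{a-1}\Sigma_{2a+1}(\chi,\pi u)=\frac{2\sin 2a\chi\,\sin(2a+2)\chi}{\sin4\chi}>0\,,\qquad 1\le a\le n\,.
\label{Sigmasign}
\end{equation}

\subsection{Boundary $S$ matrices}

The $(1,1)$ boundary has no coupling. Its $S$ matrix is the parameter-independent part of the diagonal reflection matrix of the supersymmetric sine-Gordon breathers \cite{MS2,BPT}, an identification made for $n=1$ in \cite{Ko}. It has the form
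\begin{equation}
\SSS^{(1)}_a(\theta)=\mathsf r_a(\theta)\,\K(\theta)\,,\qquad
\K(\theta)=\cosh\frac\theta2-i\sinh\frac\theta2\,\sigma_3\,.
\end{equation}
The scalar $\mathsf r_a$ will drop out of $\G_s$.

Gluing a particle of fixed rapidity to a boundary preserves the boundary Yang-Baxter, unitarity, crossing and bootstrap equations \cite{GZ,Wa}. We apply this construction in two ways.

First, $F_{ab}(\theta)$ is the product of $f_b(\theta+i\pi j/N)$ over $j=1-a,3-a,\ldots,a-1$. Each factor is unitary and crossing symmetric, and
\[
f_b(\theta+i\alpha_c)\,f_c(\theta-i\alpha_b)=f_{b+c}(\theta)\,,\qquad f_{N-b}=f_b\,.
\]
Hence $F_{ab}$ is an admissible scalar amplitude for the doublet $b$, and we obtain $n$ diagonal families
\begin{equation}
\SSS^{(2a+1)}_b(\theta)=F_{ab}(\theta-\theta_B)\,\SSS_b^{(1)}(\theta)\,F_{ab}(\theta+\theta_B)\,,\qquad a=1,\ldots,n\,.
\label{SNS}
\end{equation}
Families of this kind are known for the bosonic models \cite{DLRT}. For $n=1$, (\ref{SNS}) is the matrix of \cite{Ko}, whose parameter $b$ is given by $\theta_B=i\pi(b+3)/6$.

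Second, we glue a single kink:
\begin{equation}
\SSS^{(2)}_a(\theta)=S_{aK}(\theta-\theta_B)\,\SSS_a^{(1)}(\theta)\,S_{aK}(\theta+\theta_B)\,.
\label{SR}
\end{equation}
We may use $\SSS^{(1)}_a$ behind the kink because the doublet amplitudes in the different vacua agree up to a diagonal change of basis. Put $C=\cosh\frac{\theta_B}2$ and $w=\frac12(\cosh\theta-\sin\alpha_a)$. Multiplying the Pauli matrices, we find that the matrix part of (\ref{SR}) is
\begin{equation}
\begin{split}
\tau_a(\theta-\theta_B)\,\K(\theta)\,\tau_a(\theta+\theta_B)
={}&(w-C^2)\cosh\frac\theta2+i(w+C^2)\sinh\frac\theta2\,\sigma_3\\
&-i\sqrt{\sin\alpha_a}\;C\sinh\theta\,\sigma_1\,.
\end{split}
\label{product}
\end{equation}
This is the known nondiagonal solution of the boundary Yang-Baxter equation \cite{AN2,BPT,To}. In Appendix~\ref{app:AN} we show that, for $n=1$, (\ref{SR}) equals the full matrix of \cite{AN}, including its CDD factor, with
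\begin{equation}
\theta_B=\frac{i\pi}{6}(b+6)\,.
\label{ANparam}
\end{equation}

Two properties follow at once from the construction. Since $\K$ commutes with $\sigma_3$, the sum of the charges (\ref{charges}) is conserved. This is the charge $Q+\bar Q+\gamma(-1)^F$ of \cite{AN}, with
\begin{equation}
\gamma=-2\sqrt M\cosh\frac{\theta_B}{2}\,,
\label{gamma}
\end{equation}
so its last term is the supercharge of the glued kink. Moreover, the vacuum behind the kink can be $0$ or $1$. The boundary therefore has twice as many ground states as $(1,1)$, and it is symmetric under their exchange. For $\theta_B\to\infty$ we have $\SSS^{(2)}\to\SSS^{(1)}$, and the two states decouple.

\subsection{Boundary TBA}

A glued particle enters the Bethe Ansatz equations like any other particle, except that its rapidity is not quantized. It adds sources $\delta P_i$ to the densities of available states, and so it changes the logarithm of the partition function by $\sum_i\int\delta P_i\,L_i\,d\theta$ \cite{LMSS}. On an interval there are sources centered at $\pm\theta_B$, integrated over positive rapidities. Since $L_i$ is even, this is the same as one source integrated over the whole line. The terms that do not depend on the glued particle, including the fluctuation determinant \cite{DFRT}, cancel in $\G_s$.

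For (\ref{SNS}) the sources are $\delta P_b=H_{ab}(\theta-\theta_B)$ and $\delta P_0=0$. For (\ref{SR}) we use the density equations of the kink model \cite{AlZ1}: kinks couple to the magnon through $\Psi$, and there is no direct kink-kink kernel. Fusion turns $\Psi$ into the kernel $H_{1a}$ of (\ref{TBA}), and it produces no direct kink-doublet kernel. Thus $\delta P_0=\Psi(\theta-\theta_B)$ and $\delta P_a=0$. For $n=1$ and a massless bulk, these are the sources obtained in \cite{AN} by diagonalizing the open transfer matrix.

Let us define
\begin{equation}
\ln t_a=\sum_{b=1}^nH_{ab}*L_b\,,\qquad \ln U=-MR\cosh\theta+\Psi*L_0\,.
\label{tU}
\end{equation}
For $R\to\infty$ we have $t_a\to1$ and $\Psi*L_0\to\frac12\ln2$. In this limit the ratio of $g$ functions counts boundary ground states, so it tends to $1$ for (\ref{SNS}) and to $2$ for (\ref{SR}). This fixes the constant factors:
\begin{equation}
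\G_{2a+1}=t_a(\theta_B)\,,\qquad \G_2=\sqrt2\,U(\theta_B)\,.
\label{GTBA}
\end{equation}
Scattering theory leaves the zero of the boundary energy open, so at this stage (\ref{GTBA}) holds up to a factor $e^{{\rm const}\cdot R}$. Since $2u<1$, such a factor cannot affect the terms displayed in (\ref{CPT}).

\section{Solution of the TBA equations}\label{sec:TBA}

\subsection{Functional relations and periodicity}\label{sec:period}

Write $f^{[p]}(\theta)=f(\theta+i\pi p/N)$, and call $N\,{\rm Im}\,\theta/\pi$ the \emph{height} of $\theta$. The $L_i$ are analytic near the real axis. Hence (\ref{tU}) shows that $t_a$ is analytic and nonzero at heights in $[-1,1]$, and $U$ at heights in $[-\frac N2,\frac N2]$. We call these the basic strips.

Set $t_0=1$, $t_{n+1}=t_n$ and $V_a=U^{[N/2-a]}U^{[a-N/2]}$. Then (\ref{TBA}) reads
\begin{equation}
e^{-\epsilon_0}=t_1\,,\qquad e^{-\epsilon_a}=\frac{V_a}{t_{a-1}t_{a+1}}\,,
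\label{eps}
\end{equation}
and the Fourier transforms of the kernels give
\begin{align}
U^{[N/2]}\,U^{[-N/2]}&=1+t_1\,,\label{T1}\\
t_a^{[1]}\,t_a^{[-1]}&=t_{a-1}t_{a+1}+V_a\,.\label{T2}
\end{align}
These relations continue $U$ and $t_a$, one unit of height at a time, to meromorphic functions. If we define $t_{N-a}=t_a$ and $t_{N+1}=-1$, then (\ref{T2}) holds for $1\le a\le N$, the last case being (\ref{T1}).

We now prove periodicity by an argument modeled on frieze patterns \cite{Co}. Let $A_i=U^{[-2i-N/2]}$ and $B_j=U^{[-2j+N/2]}$. Starting from the standard basis $v_0,v_1$ of $\mathbb C^2$, define
\begin{equation}
v_{2i}+v_{2i+2}=A_i\,v_{2i+1}\,,\qquad v_{2j+1}+v_{2j+3}=B_j\,v_{2j+2}\,,
\label{rec}
\end{equation}
and put $\langle k,l\rangle=\det(v_k,v_l)$. Then $\langle k,k+1\rangle=1$, $\langle 2i,2i+2\rangle=A_i$ and $\langle2j+1,2j+3\rangle=B_j$. We claim that
\begin{equation}
\langle2i,2j+1\rangle=t_{j-i}^{[1-i-j]}\,,\qquad 0\le j-i\le N+1\,.
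\label{bracket}
\end{equation}
For $j=i+1$ the left side is $A_iB_i-1$, and the claim is (\ref{T1}). The rest follows by induction on $j-i$, because the Pl\"ucker identity
\begin{equation}
\langle2i,2j+1\rangle\langle2i+2,2j+3\rangle=\langle2i,2j+3\rangle\langle2i+2,2j+1\rangle+A_iB_j
\label{Pl}
\end{equation}
has the form of (\ref{T2}) shifted by $-i-j$.

The last two cases of (\ref{bracket}) say that $v_{2i}$ and $-v_{2i+2N+2}$ have the same brackets with $v_{2i+2N+1}$ and with $v_{2i+2N+3}$. Thus $v_{2i+2N+2}=-v_{2i}$, and so
\begin{equation}
U^{[2N+2]}=U\,.
\label{period}
\end{equation}
Let $T_s$ be the determinant of the $(s-1)\times(s-1)$ tridiagonal matrix with diagonal entries $U^{[(k-s/2)N]}$, $1\le k\le s-1$, and with $1$ on the neighboring diagonals. By (\ref{period}), the coefficient of $v_k$ on the right of (\ref{rec}) is $U^{[(k-3/2)N]}$. Hence $\langle0,s\rangle=T_s^{[(s-3)N/2]}$, which gives
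\begin{equation}
U=T_2\,,\qquad t_a=T_{2a+1}^{[(a-1)(N+1)]}\,,\qquad T_{2N+2}=0\,.
\label{Ts}
\end{equation}

Finally, $U$ has no poles. Take $\theta$ with height in $[-2,0]$, and start from $(i,j)=(0,0)$. Let $p$ be the height of the argument on the right of (\ref{bracket}), and let $a=j-i$. If $p\ge0$, raise $j$ by one. Otherwise lower $i$ by one. This keeps $p$ in $[-1,1]$. The step involves $B_j$, at height $p-1-a+\frac N2$, or $A_{i-1}$, at height $p+1+a-\frac N2$. For $0\le a\le N-1$ these lie in the basic strip. Each step determines two new vectors by Cramer's rule and (\ref{rec}), and after $N$ steps we know a full period of them. Therefore every value of $U$ is a Laurent polynomial in values of $U$ and $t_a$ taken in the basic strips. In particular $U$ is entire. The same formulas extend the convergence of the massive solution to the massless one from the basic strips to all heights.

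\subsection{The massless solution}\label{sec:ODE}

By (\ref{period}), the natural variable is
\begin{equation}
E=\Big(\frac{\xi}{4u}\Big)^{2u}=\Big(\frac{MRe^\theta}{8u}\Big)^{2u}\,,
\end{equation}
in which one unit of height is a rotation by $2\chi$. We show that the massless $U$ is the Stokes multiplier of
\begin{equation}
\phi''(x)=(x^N-E)^2\phi(x)\,.
\label{ODE}
\end{equation}
The link between Stokes multipliers and functional relations is due to \cite{DT}. Equations of the type (\ref{ODE}) were associated with $su(2)$ coset models in \cite{DDMST,Lu}; for the superconformal case see also \cite{BS,Ta}. What we must establish here are the analytic properties which single out the solution of (\ref{TBA}).

Let $\phi(r,e)$ solve $\phi''=(r^N+e)^2\phi$, with $\phi\simeq r^{-N/2}\exp(-\kappa r^{N+1}-er)$ as $r\to\infty$ in $|\arg r|<3\chi$. This solution exists, is unique, and is entire in $r$ and $e$ \cite{Si}. Put $\omega=e^{2i\chi}$ and
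\[
\phi_k(x)=\omega^{k/2}\,\phi(\omega^{-k}x,-\omega^{-kN}E)\,.
\]
For integer $k$ these functions solve (\ref{ODE}). For half-integer $k$ they solve it with the sign of the right side reversed. Define $T_s(E)$ as the Wronskian of $\phi_{-s/2}$ and $\phi_{s/2}$, divided by $2i$. Evaluating it at $x=0$, with $D(e)=\phi(0,e)$ and $\mu(e)=-\phi'(0,e)/\phi(0,e)$, we get
\begin{equation}
T_s=\frac{D(e_+)D(e_-)}{2i}\Big(e^{is\chi}\mu(e_-)-e^{-is\chi}\mu(e_+)\Big)\,,\qquad
e_\pm=-e^{\mp isN\chi}E\,.
\label{Wr}
\end{equation}
The behavior at $x\to+\infty$ gives $T_1=1$, and hence $T_s(0)=\sin s\chi/\sin\chi$.

Set $U=T_2$ and $t_a=T_{2a+1}((-1)^{a-1}E)$. The Pl\"ucker identities for the index sets $(0,1,2,3)$ and $(0,2,2a+1,2a+3)$ are then (\ref{T1}) and (\ref{T2}). From $\phi_{k+2N+2}=-\phi_k$ we get $T_{2N+2-s}(E)=T_s(-E)$, so that $t_{n+1}=t_n$. It remains to control the zeros and the growth in the basic strips.

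Consider first $t_a$. For ${\rm Re}\,e>0$,
\begin{equation}
-\overline{\phi(0,e)}\,\phi'(0,e)=\int_0^\infty\Big(|\phi'|^2+(r^N+e)^2|\phi|^2\Big)dr\,.
\end{equation}
The integrand lies in a convex cone of opening less than $\pi$. Thus $D$ and $\mu$ are nonzero, and $\arg\mu$ lies between $0$ and $2\arg e$. For $t_a$, the arguments in (\ref{Wr}) are $e_\pm=Ee^{\mp i(\pi/2-\vartheta)}$, with $\vartheta=(2a+1)\chi$. Let $\delta=\arg E\in[0,2\chi]$; the other half of the strip follows by conjugation. Then $|\arg e_\pm|\le\frac\pi2-\chi$. The relative phase of the two terms in (\ref{Wr}) is
\[
2\vartheta+\arg\mu(e_-)-\arg\mu(e_+)\,.
\]
It lies in $[2\vartheta,2\pi-2\vartheta]$ if $\arg e_+\le0$, and in $[\pi-2\delta,\pi+2\delta]$ otherwise. The terms cannot cancel, so $t_a\ne0$. For $E\to\infty$ the WKB approximation is uniform on $r\ge0$, where ${\rm Re}\,(r^N+e)>0$. It gives $D\simeq e^{-1/2}$ and $\mu\simeq e$, and therefore $t_a\to1$ uniformly in the strip.

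Now consider $U$, whose basic strip lies in ${\rm Re}\,E>0$. We use the path $x(t)=(E+it)^{1/N}$, $t\in\mathbb R$. Its ends lie in the sectors where $\phi_{\pm1}$ decay, and ${\rm Im}\,\dot x>0$ along it. If $U(E)=0$, one solution decays at both ends. Integrating the derivative of $\bar\phi\phi'$ along the path, and taking the imaginary part, would then give
\begin{equation}
0=\int_{-\infty}^{\infty}\big(|\phi'|^2+t^2|\phi|^2\big)\,{\rm Im}\,\dot x\;dt\,,
\end{equation}
which is impossible.

The same path gives the asymptotics. Let $W=\kappa x^{N+1}-Ex$. Since $dW=it\,dx$, the real part of $W$ decreases in both directions from the double turning point $x_0=E^{1/N}$. Hence the WKB forms $\phi_{\pm1}\simeq e^{\pm i\pi/4}|t|^{-1/2}e^W$ hold on the two halves of the path, and they can be matched at $x_0$ in the standard way \cite{Ol}. Put $x=x_0+i\ell z$, with $\ell^{-2}=W''(x_0)$. Near $x_0$,
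\[
\phi_{\pm1}\simeq e^{\pm i\pi/4}\ell^{1/2}e^{W(x_0)}f(\pm z)\,,\qquad f''=z^2f\,,\qquad f\simeq z^{-1/2}e^{-z^2/2}\,.
\]
This Weber function has $f(0)f'(0)=-\sqrt2$, and $2W(x_0)=-\xi$. Thus, uniformly in the strip,
\begin{equation}
U\simeq\sqrt2\,e^{-\xi}\,.
\label{Uas}
\end{equation}

We have shown that $\ln t_a$ and $\ln U+\xi$ are analytic and bounded in the basic strips. They are real on the real axis. Define $\epsilon_i$ by (\ref{eps}), so that the $L_i$ are bounded. The Fourier transforms of the logarithms of (\ref{T1}) and (\ref{T2}) then give back (\ref{tU}), and hence the massless TBA equations. By uniqueness, (\ref{Wr}) is their solution.

We shall need the slope $U_1$ in $U=2\cos\chi+U_1E+\ldots$. Write $D=D_0(1+d_1e+\ldots)$ and $\mu=\mu_0(1+\mu_1e+\ldots)$. To first order, (\ref{Wr}) is
\[
T_s=D_0^2\mu_0\Big(\sin s\chi-E\big(2d_1\cos sN\chi\,\sin s\chi+\mu_1\sin\tfrac{s\pi}{2}\big)\Big)\,.
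\]
The identity $T_1=1$ gives $D_0^2\mu_0=1/\sin\chi$ and $2d_1\sin^2\chi=-\mu_1$. At $e=0$ we have $\phi=\sqrt{2\kappa r/\pi}\,K_{\kappa/2}(\kappa r^{N+1})$, and first-order perturbation theory gives
\[
D_0^2\mu_0\,\mu_1=2\int_0^\infty r^N\phi(r,0)^2\,dr
=2\kappa^{-\kappa}\,\frac{\Gamma(\frac{1+\kappa}2)\,\Gamma(\frac12+\kappa)}{\Gamma(\frac\kappa2)}\,.
\]
Now $U_1=-\mu_1\sin4\chi/(2\sin^3\chi)$. With the reflection and duplication formulas, this becomes
\begin{equation}
U_1=-\frac{4\pi\kappa^{-\kappa}\,\Gamma(1-\frac\kappa2)}{\Gamma(\frac12-\kappa)\,\Gamma(u)}
=\frac{2\,(\kappa/2)^{2u}}{\Gamma(u)^2}\,{\cal J}\,,
\label{U1}
\end{equation}
where ${\cal J}$ is the constant in (\ref{Sigma}).

\subsection{Ultraviolet expansion of the massive solution}

The massive $U$ is entire, periodic and even in $\theta$. As in \cite{AlZ2}, we expand it as
\begin{equation}
U=c_0+\sum_{k\ge1}c_k\,(E^k+\bar E^k)\,,\qquad \bar E(\theta)=E(-\theta)\,,
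\end{equation}
with coefficients depending on $R$. As $R\to0$, $U$ converges to the massless solution uniformly on $|E|=1$. By Cauchy's formula, the $c_k$ are bounded uniformly in $k$ and small $R$, and $c_0\to2\cos\chi$, $c_1\to U_1$. For bounded $\theta$ we therefore have $U=c_0+c_1(E+\bar E)+O(R^{4u})$.

We must still exclude a term of order $R^{2u}$ in $c_0$, which would add a constant to (\ref{main}). Insert the expansion into $T_{2N+2}=0$, and average over one period of imaginary $\theta$. The terms linear in $E$ and $\bar E$ drop out, leaving $P(c_0)=O(R^{4u})$, where $P(2\cos x)=\sin(2N+2)x/\sin x$. The zero of $P$ at $2\cos\chi$ is simple, so $c_0=2\cos\chi+O(R^{4u})$.

At leading order, the cofactor of the $k$th diagonal entry of $T_s$ is $\sin k\chi\sin(s-k)\chi/\sin^2\chi$. It follows that
\begin{equation}
T_s=\frac{\sin s\chi}{\sin\chi}+\Sigma_s(\chi,\pi u)\,U_1\,(E+\bar E)+o(R^{2u})\,.
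\label{UV}
\end{equation}

\section{Boundary couplings and flows}\label{sec:results}

\subsection{The relation between $\lambda_B$ and $\theta_B$}

The shift in (\ref{Ts}) multiplies $E$ and $\bar E$ by $(-1)^{a-1}$, which is the sign in (\ref{Sigmasign}). Hence (\ref{GTBA}) and (\ref{UV}) give, for $s=2$ and for odd $s$,
\begin{equation}
\frac{\G_s}{\nu_s}=\frac{\sin s\chi}{\sin\chi}
+2\,|\Sigma_s(\chi,\pi u)|\,U_1\Big(\frac{MR}{8u}\Big)^{2u}\cosh2u\theta_B+o(R^{2u})\,.
\label{GUV}
\end{equation}
The leading term is the conformal value (\ref{gfactors}). The diagonal matrices conserve Fermion number and belong to the NS sector, while (\ref{SR}) belongs to the R sector. Within each sector the $g$ factor increases strictly with $s\le N$. Thus $\SSS^{(s)}$ describes the boundary condition $(1,s)$, as our notation anticipated.

The next term has the power of $R$ required by the dimension of $\psi$. Comparing it with (\ref{CPT}), and using (\ref{U1}) and $\kappa/u=2/N$, we obtain
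\begin{equation}
\lambda_B=\frac{4\sqrt{-I_s}}{\Gamma(u)^2}\Big(\frac{\pi M}{4N}\Big)^{2u}\cosh2u\theta_B\,.
\end{equation}
With (\ref{Is}), this is our main result (\ref{main}), (\ref{hs}). It has been derived for real $\theta_B$, and smaller couplings are reached by analytic continuation. As a check, $(\pi M/4N)^{2u}$ is precisely the combination that occurs in the mass formula of the supersymmetric sine-Gordon model \cite{BF}, which we have not used.

For $n=1$ we have $M=m/\sqrt3$ and $h_3=\sqrt2\,h_2$. Define
\begin{equation}
h=\sqrt{\frac{8}{\sin\frac\pi8\;\Gamma(\frac38)\,\Gamma(\frac98)}}\,
\Big(\frac{\pi m}{12\sqrt3}\Big)^{3/4}\approx0.742\,m^{3/4}\,.
\end{equation}
Then the two published matrices correspond to
\begin{align}
\mbox{\cite{AN}, on }(1,4)_{\cal M}:&\qquad\lambda_B=h\cos\frac{\pi(b+6)}8\,,\label{relAN}\\
\mbox{\cite{Ko}, on }(1,3)_{\cal M}:&\qquad\lambda_B=\sqrt2\,h\cos\frac{\pi(b+3)}8\,.
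\end{align}
The second line is the conjecture (\ref{conj}), with $h_c=-\sqrt2\,h$.

The boundary condition in (\ref{relAN}) is unambiguous even if superpositions are allowed. The ratios $g/g_{(1,1)}$ in ${\cal M}(3/8)$ are $1$, $2\cos\frac\pi8$, $1+\sqrt2$ and $1/\sin\frac\pi8$. We have found the last one, and it is not a sum of the others. A different assignment was reached in \cite{AN} because only $g^{UV}/g^{IR}$ was computed there, and by coincidence
\begin{equation}
\frac{g_{(1,4)_{\cal M}}}{2\,g_{(1,1)_{\cal M}}}=\frac{g_{(1,3)_{\cal M}}}{g_{(1,2)_{\cal M}}}=\sqrt2\cos\frac\pi8\,.
\end{equation}
The entropy formulas of \cite{AN} and \cite{Ko} involve the magnon and the massive node, respectively. They are the massless limits of the two formulas in (\ref{GTBA}), and so they do not conflict.

Eq.~(\ref{relAN}) also answers another question of \cite{AN}, namely whether $\gamma(-1)^F$ is the boundary term of the perturbed CFT supercharge, which is proportional to $\lambda_B$. It is not. The coupling vanishes at $b=-2$, where (\ref{gamma}) gives $\gamma^2=M$, whereas $\gamma$ vanishes at $b=0$.

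\subsection{Massless boundary flows}

Let $M\to0$ with $\Lambda=\frac12Me^{\theta_B}$ fixed. Then $\xi=R\Lambda$, and
\begin{equation}
\G_2=\sqrt2\,U(E)\,,\qquad\G_{2a+1}=t_a(E)\,,\qquad
E=\frac{2\lambda_B}{h_s}\Big(\frac R{8u}\Big)^{2u}\,,
\label{massless}
\end{equation}
with the entire functions (\ref{Wr}). Both sides are power series in $R^{2u}$, and $1/2u$ is not an integer. Hence the factor $e^{{\rm const}\cdot R}$ left open in (\ref{GTBA}) is absent. Moreover, (\ref{massless}) continues to negative $\lambda_B$. For either sign we define $\Lambda$ by $|\lambda_B|=\frac12h_s(2\Lambda)^{2u}$.

To reach negative couplings we extend the asymptotics of Sec.~\ref{sec:ODE}. (For the use of functional relations to constrain infrared limits, see also \cite{AKRW}.) We claim that, for $\xi\to+\infty$,
\begin{equation}
t_a^{[p]}\to1\quad\big(|p|<\tfrac N2+1\big)\,,\qquad
U^{[p]}\simeq\sqrt2\exp\big(-\xi e^{i\pi p/N}\big)\quad\big(|p|<N+1\big)\,.
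\label{wide}
\end{equation}
Suppose the first statement holds for $|p|\le p_0$, as it does for $p_0=1$. Then (\ref{T1}) gives the second for $|p|\le\frac N2+p_0$. Thus $V_a^{[p]}\simeq2\exp(-2\xi e^{i\pi p/N}\sin\alpha_a)$ for $|p|\le p_0$. This tends to zero if $|p|<\frac N2$, and then (\ref{T2}) extends the first statement by one unit. The claim follows by induction.

At $p=\frac N2$ the same step gives $t_1^{[N/2+1]}=1+2e^{-2i\xi\sin\alpha_1}+o(1)$. By (\ref{T1}),
\begin{equation}
U(-E)=\frac{1+t_1^{[N/2+1]}}{U^{[1]}}=2\sqrt2\,e^{\xi\cos\alpha_1}\big(\cos(\xi\sin\alpha_1)+o(1)\big)\,.
\end{equation}
By (\ref{Ts}), $t_a(-E)$ is the tridiagonal determinant whose diagonal entries are $U$ at the heights
\[
\tfrac N2+a\,;\quad -\tfrac N2+a-2l\,,\ \ \tfrac N2+a-2l\quad(l=1,\ldots,a-1)\,;\quad-\tfrac N2-a\,.
\]
By (\ref{wide}), the product of the two entries with the same $l$ tends to $2$. Every other product of neighbors is asymptotic to $2\exp(2\xi e^{i\pi p/N}\sin\alpha_1)$ with $|p|\le a-1$, and so it diverges. The determinant therefore factorizes asymptotically into its first entry, its last entry, and $a-1$ blocks each equal to $2-1$. This gives
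\begin{equation}
t_a(-E)\simeq U^{[N/2+a]}\,U^{[-N/2-a]}\simeq2\,e^{2\xi\sin\alpha_a}\,.
\end{equation}

Table~\ref{tab} collects the results. The exponents are the exact boundary energies, and the prefactors are $g^{IR}/g_{(1,1)}$. By (\ref{gfactors}), the value $2$ can only come from a superposition of two boundaries, each of them $(1,1)$ or $\widetilde{(1,1)}$. For the Ramond flow, spin-reversal symmetry requires one of each. In particular, the flow described by the matrix of \cite{AN} is
\begin{equation}
(1,4)_{\cal M}\longrightarrow(1,1)_{\cal M}\oplus(1,7)_{\cal M}\,.
\end{equation}

\begin{table}[htb]
\centering
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}\hline
UV boundary & $\lambda_B$ & $\G_s$ for $\xi=R\Lambda\to\infty$ & IR limit\\ \hline
$(1,2)$ & $>0$ & $2e^{-\xi}$ & $(1,1)\oplus\widetilde{(1,1)}$\\
$(1,2)$ & $<0$ & $4e^{\xi\cos\alpha_1}\big(\cos(\xi\sin\alpha_1)+o(1)\big)$ & complex energies\\
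$(1,2a+1)$ & $>0$ & $1$ & $(1,1)$\\
$(1,2a+1)$ & $<0$ & $2e^{2\xi\sin\alpha_a}$ & two of type $(1,1)$\\ \hline
\end{tabular}
\caption{Massless boundary flows in ${\cal SM}(2/4n+4)$, with $1\le a\le n$.}
\label{tab}
\end{table}

The last line has a simple check for $n=1$. The matrix (\ref{SNS}) has a pole belonging to a Boson-Fermion doublet of boundary states \cite{Ko}, with energy $m\cosh(\theta_B-\frac{i\pi}3)$. Reversing $\lambda_B$ shifts $\theta_B$ by $\frac{4\pi i}3$, and this energy becomes $-m\cosh\theta_B\to-2\Lambda\sin\alpha_1$. Both the exponent and the factor $2$ are reproduced. For this sign of the coupling, complex levels were seen on a strip of finite width in \cite{Ko}. Our result concerns only the overlap with the bulk ground state, and it does not exclude such levels.

\section{Discussion}\label{sec:disc}

We have given boundary $S$ matrices (\ref{SNS}), (\ref{SR}) for the whole supersymmetric Yang-Lee series, identified their boundary conditions, and derived the exact relation (\ref{main}), (\ref{hs}) between their parameter and the coupling in the action. For a massless bulk, the $g$ functions are the Stokes multipliers (\ref{massless}) along the entire flow.

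We have not constructed $S$ matrices for the Ramond boundary conditions with $s\ge4$, although the determinants $T_s$ are natural candidates for their $g$ functions. For a massive bulk we have computed only ratios to the $(1,1)$ boundary, whose own $g$ function requires the fluctuation determinant. The constants (\ref{hs}) contain no free parameters, and it would be worthwhile to compare them with truncated conformal space data.

\appendix

\section{Factorization of the Ahn-Nepomechie matrix}\label{app:AN}

In the notation of \cite{AN}, the matrix proposed there is $\SSS_{YL}\Y_0\Y_1F\,\R$. Its parameters obey $\zeta=\pi b/6$ and $1-\cos\zeta=(1-\sigma)e^{-2\phi}$, where $\sigma=\sin\frac\pi3$. With (\ref{ANparam}) we have $(1-\sigma)e^{-2\phi}=2C^2$, and the functions $G_\pm$ of \cite{AN} become $\mathfrak re^\phi(w\mp C^2)/(1-\sigma)$. Hence $\R$ is $\mathfrak re^\phi/(1-\sigma)$ times the matrix (\ref{product}). The sign of $C$ can be absorbed in the Fermion state.

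Put $\theta_\pm=\theta\pm\theta_B$ and $\{k\}=\sinh(\frac\theta2+\frac{i\pi k}{12})$, with a subscript $\pm$ when the argument is $\theta_\pm$. Let
\[
{\cal E}(\theta)=\exp\Big(-\int_0^\infty\frac{dt}t\,\frac{\sinh(it\theta/\pi)\sinh(t/3)}{\sinh t\,\cosh(t/2)}\Big)\,.
\]
Since $\theta\pm i\zeta=\theta_\pm\mp i\pi$, the $b$-dependent scalar factors are
\begin{equation}
\frac{\mathfrak re^\phi}{1-\sigma}\Y_1=\frac{{\cal E}(\theta_-+i\pi)\,{\cal E}(\theta_+-i\pi)}{\{-5\}_-\{-5\}_+}\,,\qquad
\SSS_{YL}F=\SSS_0\,\frac{\{-5\}_+\{-1\}_-}{\{5\}_-\{1\}_+}\,,
\label{scalars}
\end{equation}
where $\SSS_0=(\frac12)(\frac32)(\frac42)^{-1}$. Moreover,
\[
\frac{{\cal E}(\theta-i\pi)}{{\cal E}(\theta+i\pi)}
=\exp\Big(-2\int_0^\infty\frac{dt}t\,\frac{\cos(t\theta/\pi)\sinh(t/3)}{\cosh(t/2)}\Big)
=\frac{\cosh\theta-\sigma}{\cosh\theta+\sigma}=\frac{\{1\}\{-1\}}{\{5\}\{-5\}}\,.
\]
The product of the two expressions in (\ref{scalars}) is therefore $\SSS_0\,z(\theta_-)z(\theta_+)$, with
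\[
z(\theta)=\frac{\{-1\}}{\{5\}\{-5\}}\,{\cal E}(\theta+i\pi)\,.
\]
For real $\theta$ we have $|z|^2=2/(\cosh\theta+\sigma)$, and
\[
\arg z=-\frac\pi2+\int_0^\infty\frac{dt}t\,\sin\frac{t\theta}\pi\,
\Big(\frac{\sinh(5t/6)}{\sinh t}-\frac{\sinh(t/3)\cosh t}{\sinh t\,\cosh(t/2)}\Big)\,.
\]
The bracket equals $\cosh(t/6)/(2\cosh^2(t/2))$, so $z$ is the function $Z_1$ of (\ref{Za}). This proves (\ref{SR}), with $\mathsf r_1=\SSS_0\Y_0$. The resulting $\SSS^{(1)}_1$ is the $(1,1)$ matrix of \cite{Ko}, apart from the factor $2^{-\theta/i\pi}$ that belongs to the conventions used there.

\section{Conformal perturbation theory}\label{app:CPT}

We use the Coulomb gas representation of the $(1,s)$ boundary \cite{BLZ,FLS}, with supersymmetric vertex operators \cite{KZ,Lu}. Its rules are as follows. The boundary has states $k=1,\ldots,s$. An insertion of $\hat\psi\propto\psi$ is a charge $-1$ and raises $k$ by one. A screening charge $+1$ lowers $k$ by one, and is integrated along the boundary. A pair of steps between $k$ and $k+1$ has weight
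\[
w_k=[k][s-k]\,,\qquad [k]=\frac{\sin k\pi u}{\sin\pi u}\,.
\]
Charges $e_i$ at ordered positions $y_i$ contribute $\prod_{i<j}|y_i-y_j|^{\kappa e_ie_j}$, times the Pfaffian of the Fermion propagators $1/(y_j-y_i)$. On a circle, distances are replaced by chords. In the bulk ground state, an arc of angle $v$ spent in the state $k$ carries the phase $e^{i\chi(s+1-2k)v/2\pi}$. Integrals are defined by analytic continuation.

With no insertions these rules give $\sin s\chi/\sin\chi$. With one integrated insertion, on a circle of circumference $2\pi$, they give
\begin{equation}
\sum_kw_ke^{i\chi(s-2k)}\times2\pi\int_0^{2\pi}\frac{e^{ia(\pi-v)}\,dv}{(2\sin\frac v2)^{1+\kappa}}
=\Sigma_s(\pi u,\chi)\,\frac{4\pi^2\,\Gamma(-\kappa)}{\Gamma(u+a)\,\Gamma(u-a)}\,,
\label{onept}
\end{equation}
with $a=\chi/\pi=\kappa/2$. The last fraction is ${\cal J}$.

Next we compute $I_s=\langle\hat\psi(1)\hat\psi(0)\rangle$ on the line. The identity term acts equally on all boundary states, so we may start from $k=1$. There are two screening charges $v_1<v_2$. Either $0<v_1<1<v_2$, with weight $w_1^2$, or $1<v_1<v_2$, with weight $w_1w_2$. In these two cases the Pfaffian is, respectively,
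\[
\frac{v_2-v_1}{|v_1v_2(1-v_1)(1-v_2)|}\mp\frac1{v_2-v_1}\,.
\]
Let ${\cal S}_p(\alpha,\rho)$ be the integral of $|v_1v_2(1-v_1)(1-v_2)|^{\alpha-1}|v_1-v_2|^{2\rho}$, with the first $p$ variables in $(0,1)$ and the others in $(1,\infty)$. Selberg's formula and the Dotsenko-Fateev relations \cite{DF,FW} state that
\begin{gather*}
{\cal S}_2=\frac{\Gamma(\alpha)^2\,\Gamma(\alpha+\rho)^2\,\Gamma(1+2\rho)}{\Gamma(2\alpha+\rho)\,\Gamma(2\alpha+2\rho)\,\Gamma(1+\rho)}\,,\\
{\cal S}_1=\frac{\cos\pi\rho}{2\cos\pi(\alpha+\rho)}\,{\cal S}_2
=\frac{\cos\pi\rho\,\sin\pi(2\alpha+\rho)}{\sin\pi\alpha}\,{\cal S}_0\,.
\end{gather*}
The two terms of the Pfaffian correspond to $(\alpha,\rho)=(-\kappa,1-u)$ and $(1-\kappa,-u)$. We mark them by one and two primes. Then
\[
{\cal S}_1'=-\frac{c}{\kappa}\,,\qquad {\cal S}_1''=\frac{c}{1-3\kappa}\,,\qquad
c=\frac{\pi\,\Gamma(u)^2}{\sin\pi\kappa\;\Gamma(3u-1)\,\Gamma(1-u)}\,,
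\]
and ${\cal S}_0'=-2{\cal S}_1'/[3]$, ${\cal S}_0''=2{\cal S}_1''/[3]$. The first ordering gives ${\cal S}_1'-{\cal S}_1''$, which simplifies to the value $I_2$ in (\ref{Is}). The second gives $\frac12({\cal S}_0'+{\cal S}_0'')=-I_2/[3]$. Hence
\begin{equation}
I_s=I_2\Big(w_1^2-\frac{w_1w_2}{[3]}\Big)=I_2\,\frac{[s-1][s+1]}{[3]}\,.
\end{equation}
For odd $s$ this is the second formula in (\ref{Is}). Thus $\psi=\pm\hat\psi/\sqrt{-I_s}$, and (\ref{CPT}) follows from (\ref{onept}) and our choice of sign.

The normalization can be checked at $\kappa=\frac35$. This is the tricritical Ising model, which also has a purely bosonic Coulomb gas. There the two-point integral is ${\cal S}_1'$ alone, and $I_2/{\cal S}_1'=\frac14$. The bulk state of dimension $\frac1{10}$ has $a=\frac25$ in the supersymmetric description and $a=\frac35$ in the bosonic one. The corresponding values of (\ref{onept}) have ratio $\frac12$, so the normalized one-point functions agree.

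\section{Existence and uniqueness for the TBA equations}\label{app:unique}

For related results on Y-systems, see \cite{HR}. Write (\ref{TBA}) as $\epsilon=d-{\cal K}*L$, where $d_i\ge0$. By (\ref{inverse}), $\hat H$ is the inverse of $2\cosh x-{\cal I}$. Here ${\cal I}$ is the incidence matrix of the tadpole graph, whose norm is less than $2$. The massive block of $1-\hat{\cal K}$ is $2\cosh x\,\hat H$, which is therefore positive definite. Its Schur complement is $1-\hat H_{11}/(2\cosh x)\ge\frac12$. Since $\hat{\cal K}$ vanishes at infinity, $1-\hat{\cal K}$ is uniformly positive.

Let $\varpi=e^{-\delta|\theta-\theta_0|}$. The kernel ${\cal K}$ decays exponentially, so conjugating it by $\varpi$ changes its $L^2$ operator norm only by $O(\delta)$. For small $\delta$ there is thus a $c>0$, independent of $\theta_0$, such that every bounded real vector function $f$ obeys
\begin{equation}
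\int\varpi^2\,f\cdot(f-{\cal K}*f)\,d\theta\ge c\int\varpi^2|f|^2\,d\theta\,.
\label{coercive}
\end{equation}

Put $\bar L_i=\ln(1+e^{\epsilon_i})$, so that $L-{\cal K}*L=\bar L-d$. The function $L_i$ decreases with $\epsilon_i$, while $\bar L_i$ increases. If $f$ is the difference of the $L$'s of two solutions, the left side of (\ref{coercive}) is therefore nonpositive, and $f=0$. This proves uniqueness for both the massive and the massless equations.

Now take $f=L$. The product $L_i\bar L_i$ is bounded by an absolute constant, and $d\cdot L\ge0$. Hence $\int\varpi^2|L|^2\,d\theta$ is bounded uniformly in $\theta_0$ and $R$. By the Schwarz inequality the same is true of ${\cal K}*L$, and so of $L$. This bound also holds if ${\cal K}$ is replaced by $t{\cal K}$ with $0\le t\le1$. In the massive case, after $L_0$ is eliminated, the TBA map is compact on bounded continuous functions, because the driving terms force uniform decay. The Leray-Schauder theorem then gives existence.

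Finally, the functions ${\cal K}*L$ are analytic and uniformly bounded for $|{\rm Im}\,\theta|\le\pi/2N$. Regard them as functions of $\ln\xi$. Every sequence $R\to0$ then has a locally uniformly convergent subsequence. The limit solves the massless equations and has bounded $L_i$, so it is unique. The $L_i$ converge in a complex neighborhood of each compact real interval, where the contours in (\ref{tU}) may be deformed. Hence $t_a$ and $U$ converge uniformly on compact subsets of the closed basic strips.

\end{document}
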